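\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}

\begin{document}
\title{Energy scaling laws for convex martensitic nuclei\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conti, Diermeier, Melching and Zwicknagl determined the scaling of the minimal energy of a two-variant martensitic nucleus which is a planar rectangle with edges in the habit planes. We extend their theorem in dimension, shape and orientation. In three dimensions we prove matching upper and lower bounds, including all logarithms, for boxes and ellipsoids with axes along the coordinate directions. They hold for all aspect ratios and all material parameters. For general convex nuclei oriented in this way the bounds match up to an explicit geometric factor, which is at most logarithmic in the aspect ratio. In the plane we treat every convex nucleus in every orientation, up to logarithmic factors. Misorientation produces two new regimes, in which the variants alternate in long blocks.
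\end{abstract}

\section{Introduction}
A martensitic nucleus in austenite can lower its elastic energy by twinning, at the price of interfacial energy. Since the work of Kohn and M\"uller \cite{KM92,KM94} this competition has been studied through the scaling of the minimal energy. Conti, Diermeier, Melching and Zwicknagl \cite{CDMZ} found the complete scaling law for a nucleus surrounded by elastic austenite, under three restrictions: the body is two-dimensional, the nucleus is a rectangle, and its edges lie in the habit planes. The purpose of this paper is to go beyond each of them.

Let $d\in\{2,3\}$, and let the nucleus $\Omega\subset\R^d$ be bounded, open and convex. Set $M:=\frac12(e_1\otimes e_2+e_2\otimes e_1)$ and $K:=\{\theta M,(\theta-1)M\}$. For $u\in W^{1,2}_{\rm loc}(\R^d;\R^d)$, with $e(u):=\frac12(\nabla u+\nabla u^T)$, the energy is
\begin{equation}\label{eq:J}
J(u):=\mu\int_{\R^d\setminus\Omega}|e(u)|^2\dd x+\int_\Omega\dist^2(e(u),K)\dd x+\eps|D^2u|(\Omega).
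\end{equation}
Here $\mu>0$ is the ratio of the elastic moduli, $\eps>0$ is the surface energy constant, and $\theta\in(0,\frac12]$ is the fraction of the minority variant which makes the martensite compatible with the austenite. The habit planes have normals $e_1$ and $e_2$.

We describe the proportions of $\Omega$ by a reference body. Let $z:=x_2-\alpha x_1$, and assume that
\begin{equation}\label{eq:Q}
Q\subset\Omega\subset\kappa Q,\qquad Q:=\{|x_1|<L,\ |z|<1,\ |x_3|<W\},
\end{equation}
where $L\ge1$, $\alpha\in[0,1]$, $W>0$, and $x_3$ is omitted if $d=2$. We call $\Omega$ \emph{aligned} if $\alpha=0$. For $d=3$ we consider aligned nuclei only. A dilation by a factor $\lambda$ replaces $\eps$ by $\lambda\eps$ and multiplies the energy by $\lambda^d$. Up to translations, dilations, reflections and the exchange of $x_1$ and $x_2$, the aligned class therefore contains all boxes and ellipsoids with axes along the coordinate directions. In the plane \eqref{eq:Q} is no restriction at all: by John's ellipse theorem every convex set can be brought to this form with $\kappa=3$. We put
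\[
\begin{array}{llll}
\ell:=\min\{L,1/\alpha\},& r:=L,& P:=1&\text{if }d=2,\\
\ell:=\min\{L,W\},& r:=\ell,& P:=\max\{L,W\}&\text{if }d=3,
\end{array}
\qquad b:=\max\{1,\alpha L\}.
\]
Thus $\ell$ is the width of the sections $\{x_2=\text{const}\}$, and $b$ is the height of $\Omega$.

One further number measures how blunt the rim of the nucleus is. Let $x'$ collect the coordinates other than $x_2$, and write $\Omega=\{x'\in\omega,\ f_-(x')<z<f_+(x')\}$. Let $\rho$ be the Minkowski functional of $\omega$, and set
\begin{equation}\label{eq:Lambda}
t(\sigma):=\sup\{f_+(x')-f_-(x'):x'\in\omega,\ \rho(x')\ge1-\sigma\},\qquad
\Lambda:=1+\int_{\min\{1,1/r\}}^1\frac{t(\sigma)}\sigma\dd\sigma .
\end{equation}
One always has $\Lambda\lesssim\ln(3+r)$. If $t(\sigma)\lesssim\sigma^\gamma$ for a fixed $\gamma>0$, then $\Lambda\sim1$. This covers ellipses, ellipsoids and lenses. Here and below, the constants implicit in $\lesssim$ and $\sim$ depend only on $\kappa$.

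The energy of branched and laminated twins is described by
\[
\cT:=\min\Big\{\eps^{2/3}\theta^{2/3}\ell^{1/3},\ (\mu\eps\theta^2\ell\,G)^{1/2}\Big\},\qquad
G:=\ln\Big(3+\min\Big\{\frac1{\theta^2},\frac\eps{\mu^3\theta^2\ell}\Big\}\Big).
\]
We define $\cI_0:=\min\{\theta^2\ell,\ \mu\theta^2,\ \cT+\eps\ell\}$ and
\begin{align*}
\cI:=\min\Big\{&\theta^2\ell,\quad\mu\theta^2\ln(3+\ell),\quad\mu\theta^2\ln(3+\tfrac\ell\mu)+\eps\theta,\quad\cT+\eps\ell,\\
&\mu\theta^2\ln(3+\tfrac{\eps\ell}{\mu\theta^2})+\mu\theta^2\ln(3+\tfrac\eps{\mu^2\theta^2})+\eps^{1/2}\theta^{3/2},\quad
\mu\theta^2\ln(3+\tfrac{\eps\ell}{\mu\theta^2})+\mu\theta^2\ln(3+\tfrac\theta\mu)\Big\}.
\end{align*}
The function $\cI$ is the eight-regime law of \cite{CDMZ}, which we use for all $\ell>0$.

\begin{thrm}[Aligned nuclei]\label{th:aligned}
Let $d\in\{2,3\}$ and let $\Omega$ be convex and aligned. For all $\mu,\eps,W>0$, $\theta\in(0,\frac12]$ and $L\ge1$ the following holds.
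\begin{itemize}
\item[(i)] $\Lambda^{-1}P\,\cI_0\lesssim\inf J\lesssim\Lambda P\,\cI_0$. In particular, $\inf J\sim P\,\cI_0$ for all ellipses and ellipsoids, and for all nuclei with $\ell\lesssim1$.
\item[(ii)] If $\Omega=\{x'\in\omega,\ |x_2|<1\}$ is a prism, in particular if it is a box, then $\inf J\sim P\,\cI$.
\end{itemize}
\end{thrm}

For $d=2$, part (ii) is the main theorem of \cite{CDMZ}. Our second result needs no assumption on the orientation.

\begin{thrm}[Arbitrary planar nuclei]\label{th:plane}
Let $d=2$ and let $\Omega$ be convex. Set
\begin{gather*}
T:=\min\{\eps\ell,\ \eps+\eps^{1/2},\ \eps+(\eps\mu)^{1/4}\},\\
\cK:=\min\{\theta^2L,\ \mu\theta^2,\ \eps L\}+b\min\Big\{\frac{\theta^2}\ell,\ \mu\theta^2b,\ \eps^{2/3}\theta^{2/3}\ell^{1/3},\ \theta(\mu T)^{1/2}\Big\}.
\end{gather*}
Let $\Theta:=1$ if $\mu\ell\ge1$, and $\Theta:=\ln(3+1/\theta)$ otherwise. For all $\mu,\eps>0$, $\theta\in(0,\frac12]$, $L\ge1$ and $\alpha\in[0,1]$,
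\[
\Lambda^{-1}\cK\lesssim\inf J\lesssim\Lambda\Theta\,\cK .
\]
\end{thrm}

The upper bounds are proved in Theorem \ref{th:upper} and the lower bounds in Theorem \ref{th:lower}. Theorem \ref{th:plane} identifies all power laws for all convex planar nuclei. It is sharp up to constants for ellipses of any eccentricity and orientation, provided that $\mu\ell\ge1$ or that $\theta$ is bounded away from zero.

Three questions remain open. We do not determine the exact logarithms for blunt nuclei other than aligned prisms. We do not determine the exact dependence on $\ln(1/\theta)$ for misoriented nuclei in soft austenite. Finally, we do not treat misoriented nuclei in three dimensions.

\subsection{Comparison to the literature and new contributions}
Branching goes back to \cite{KM92,KM94}, and its competition with laminates was made rigorous in \cite{C06}. Two-scale branching and the logarithms at low volume fraction are due to \cite{Z14,CZ16}. These works concern scalar models with one flat austenite/martensite interface. Vectorial problems on rectangles were studied in \cite{CC15}, and in \cite{CDMZ}, which is the closest earlier work. Nuclei of optimized shape are considered in \cite{KK11,KKO13} for equal moduli and fixed wells, and bending plays a role in \cite{KKO13}. Twins of variable volume fraction in a bent bar are analyzed in \cite{CKM}. The influence of the domain for wells which admit stress-free inclusions is the subject of \cite{GRTZ}. The recent preprint \cite{CM26} concerns two-variant scaling laws in general domains. We have not been able to consult its text, and we claim no priority for branching in non-rectangular domains as such.

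We use several known ideas: the branching cell of \cite{KM94}, the logarithmic test functions of \cite{CZ16}, and the diagonal slices of \cite{CDMZ}, which originate in \cite{ACD97}. The new ingredients are the following.
\begin{itemize}
\item For the upper bound, we construct an extension into the austenite and a stopping-time branching pattern which are uniform over convex sets.
\item For the lower bound, we reduce the problem to one inequality on an interval. Oblique planar sections then give the three-dimensional result.
\item For misoriented nuclei, we find two block constructions and prove a matching lower bound by viewing the nucleus as a beam.
\end{itemize}
The following result is used only for Theorem \ref{th:aligned}(ii) with $\ell\ge1$. We write $\Phi_\lambda(\xi):=\min\{|\xi-\lambda e_2|^2,|\xi-(\lambda-1)e_2|^2\}$.

\begin{thrm}[{\cite[Theorem 1.1 and Section 2.1]{CDMZ}, rescaled}]\label{th:CDMZ}
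Let $d=2$, $\ell\ge1$ and $\Omega=(-\ell,\ell)\times(-1,1)$. Then $\inf J\sim\cI$. Moreover, there is a scalar function $v$, even in $x_1$, such that
\begin{equation}\label{eq:scalar}
\mu\int_{\R^d\setminus\Omega}|\nabla v|^2+\int_\Omega\Phi_\theta(\nabla v)+\eps|D^2v|(\Omega)
\end{equation}
is at most a constant times $\cI$.
\end{thrm}

\subsection{Notation}
We call $e_2$ vertical, and write $d_\Omega:=\dist(\cdot,\Omega)$ and $a_+:=\max\{a,0\}$. Note that $|\Omega|\sim|\omega|\sim Pr=Pb\ell$, and that $\rho$ is $\frac1r$-Lipschitz. We set $t(\sigma):=\sigma t(1)$ for $\sigma>1$. Concavity of $f_+-f_-$ along rays gives
\begin{equation}\label{eq:t}
f_+-f_-\ge2(1-\rho),\qquad t(\sigma)\ge2\sigma,\qquad t(\sigma)/\sigma\ \text{ is nonincreasing}.
\end{equation}
Each of $\cI_0$, $\cI$, $\cK$ changes by a bounded factor if the parameters do. Moreover
\begin{equation}\label{eq:small}
\cI\sim\cI_0\sim\min\{\theta^2\ell,\mu\theta^2,\cT\}\qquad\text{if }\ell\lesssim1 .
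\end{equation}
Indeed, $\cT\ge\min\{(\eps\ell)^{2/3}(\theta^2/\ell)^{1/3},(\eps\ell)^{1/2}(\mu\theta^2)^{1/2}\}$, so that $\cT\le\min\{\theta^2\ell,\mu\theta^2\}$ implies $\eps\ell\lesssim\cT$.

Let $C_1=C_1(\kappa)$ be a large constant. If $0<\alpha L\le C_1$, then the dilate $2C_1\Omega$ is aligned, with the same $L$ and a larger $\kappa$. This dilation changes $\cK$ and $\Lambda$ by bounded factors and does not increase $\Theta$. We may therefore assume throughout that
\[
\text{either}\quad\alpha=0,\qquad\text{or}\quad d=2\ \text{ and }\ \alpha L\ge C_1 .
\]
In the second case $\ell=1/\alpha$ and $b=\alpha L$. We also abbreviate
\begin{equation}\label{eq:A}
A:=\min\{\eps,(\eps\mu)^{1/2}\},\qquad\text{so that}\quad T=\min\{\eps\ell,\ \eps+A^{1/2}\}.
\end{equation}

\section{Upper bound}\label{sec:upper}
With one exception our test functions have the form $u=ve_1$. For these, $J(u)$ is bounded by \eqref{eq:scalar}.

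\subsection{Explicit constructions}
We begin in the austenite. The first lemma provides two functions which play the roles of height and of distance from the nucleus.

\begin{lmm}\label{lem:coord}
There are Lipschitz functions $y,\delta$ on $\R^d\setminus\Omega$ with $|y|\le\kappa$ and $0\le\delta\le1$, such that $y=z$ and $\delta=0$ on $\partial\Omega$, and
\[
\int_{\{\delta<a\}}|\nabla y|^2+|\nabla\delta|^2\lesssim\Lambda P\min\{a,1\}\qquad\text{for all }a>0 .
\]
\end{lmm}
\begin{proof}
After a shear we may assume $\alpha=0$. It suffices to find $\tilde y,\tilde\delta$ with the stated boundary values which satisfy the estimate for $a\le1$. We then truncate $\tilde y$ at $\pm\kappa$ and set $\delta:=\min\{\tilde\delta,1\}$, $y:=(1-\delta)\tilde y$. If $r\le1$, then $\cH^{d-1}(\partial\Omega)\lesssim P$, and we take $\tilde y:=x_2$, $\tilde\delta:=d_\Omega$. Assume from now on that $r>1$.

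\emph{Step 1: Slopes.} Let $x'\in\omega$ and $\sigma:=1-\rho(x')$. Choose $p\in\overline\Omega$ with $x'=(1-\sigma)p'$. Since $(1-\sigma)p+\sigma Q\subset\Omega$, we have $0\le f_+-(1-\sigma)p_2\le t(2\sigma)$ on the ball of radius $\sigma r$ about $x'$. The function $f_-$ is treated in the same way. By concavity of $\pm f_\pm$,
\begin{equation}\label{eq:slope}
|\nabla f_\pm(x')|\lesssim\frac{t(\sigma)}{\sigma r}.
\end{equation}

\emph{Step 2: A weighted metric.} Set
\[
R(x):=r|1-\rho(x')|+d_\Omega(x),\qquad\beta(s):=\min\Big\{1,\ \frac1{s^2}+\frac{t(s/r)}s\Big\}.
\]
The function $R$ is $2$-Lipschitz, $\beta\ge1/r$ is nonincreasing, and $s^2\beta(s)$ is nondecreasing. Let $\gamma\subset\R^d\setminus\Omega$ be a curve of length $\lambda$ joining $p,q\in\partial\Omega$. We claim that
\begin{equation}\label{eq:lip}
|p_2-q_2|\lesssim\lambda\,\beta(R(p)+2\lambda)\le\int_\gamma\beta(R).
\end{equation}
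We always have $|p_2-q_2|\le\lambda$. If $\lambda\le R(p)/2$, then $\gamma$ stays over $\omega$, so $p$ and $q$ lie on the same graph, and \eqref{eq:slope} gives the claim. If $\lambda>R(p)/2$, it suffices to show $|p_2-q_2|\lesssim t(\eta)$, where $\eta:=\lambda/r$. This is clear for $\eta\ge\frac12$. Otherwise the points $(1-\eta)p$ and $(1-\eta)q$ of $\Omega$ lie over $\{1-4\eta\le\rho\le1-\eta\}$, and the segment between them lies over $\{\rho\le1-\eta\}$. By \eqref{eq:slope} their heights differ by at most $2t(4\eta)+Ct(\eta)$. This proves \eqref{eq:lip}.

Following McShane, let $\tilde y(x)$ be the infimum of $p_2+C\int_\gamma\beta(R)$ over all $p\in\partial\Omega$ and all curves $\gamma\subset\R^d\setminus\Omega$ from $p$ to $x$. For large $C$ we have $\tilde y=x_2$ on $\partial\Omega$. Put $\tilde\delta:=d_\Omega\,\beta(R)$. Since $|\beta'(s)|\le2\beta(s)/s$ and $d_\Omega\le R$, we obtain $|\nabla\tilde y|+|\nabla\tilde\delta|\lesssim\beta(R)$.

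\emph{Step 3: The integral.} On $\{\tilde\delta<1\}$ we have $R\le r+2d_\Omega\le3r$. For $S=2^k\le6r$ consider the zone $\{S/2<R\le S\}$, replaced by $\{R\le1\}$ if $k=0$. Each level set of $d_\Omega$ is a convex surface. Its part in this zone projects onto each coordinate hyperplane in a set of measure $\lesssim PS$, and hence has area $\lesssim PS$. In the zone, $\tilde\delta<a$ implies $d_\Omega\lesssim a/\beta(S)$. By the coarea formula the zone contributes at most $CaPS\beta(S)$ to $\int_{\{\tilde\delta<a\}}\beta(R)^2$. Finally, $\sum_SS\beta(S)\le\sum_S(S^{-1}+t(S/r))\lesssim\Lambda$.
\end{proof}

We shall use pairs $(Y,\Delta)$ of Lipschitz functions on $\R^d\setminus\Omega$, with $\Delta\ge0$ and $\Delta=0$ on $\partial\Omega$, such that
\begin{equation}\label{eq:pair}
\int_{\{\Delta<a\}}|\nabla Y|^2+|\nabla\Delta|^2\lesssim Ha\qquad\text{for }0<a\le p .
\end{equation}
In the plane, $|\{0<d_\Omega<a\}|\lesssim La$ for $a\le L$. This and Lemma \ref{lem:coord} give two such pairs:
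\begin{align}
&(Y,\Delta)=(y+\alpha x_1,\ \delta+\alpha d_\Omega),&&H=\Lambda Pb,\quad p\le b,\label{eq:pair1}\\
&(Y,\Delta)=(x_1,\ d_\Omega),&&H=L,\quad p\le L,\quad d=2.\label{eq:pair2}
\end{align}
For the first pair, $Y=x_2$ on $\partial\Omega$.

\begin{lmm}\label{lem:ext}
Let $F$ be $p$-periodic, with $|F|\le V$, $\int_0^p|F'|\le V$ and $|F'|\le V/w$ for some $w\le p$. Set $\hat F(s,\tau):=(1-\tau/p)_+\int_0^1F(s+\tau\sigma)\dd\sigma$. Then
\begin{equation}\label{eq:avg}
\frac1p\int_0^p|\nabla\hat F(s,\tau)|^2\dd s\lesssim\frac{V^2}{p\max\{\tau,w\}}\qquad\text{for }0<\tau<p .
\end{equation}
If \eqref{eq:pair} holds, then the Dirichlet integral of $\hat F(Y+s_0,\Delta)$, averaged over $s_0\in(0,p)$, is at most $CHV^2p^{-1}\ln(3+p/w)$.
\end{lmm}
\begin{proof}
Both derivatives of the integral in the definition of $\hat F$ are bounded by $m(s):=\tau^{-1}\int_s^{s+\tau}|F'|$. We have $m\le V/\max\{\tau,w\}$ and $\int_0^pm\le V$. The cut-off contributes $V^2/p^2$. This proves \eqref{eq:avg}. The last assertion follows by splitting $\{\Delta<p\}$ into $\{\Delta<w\}$ and dyadic ranges of $\Delta$.
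\end{proof}

We turn to the martensite. The basic cell is that of \cite{KM94}. We recall it because we need its sign.

\begin{lmm}\label{lem:cell}
Let $0<\lambda\le\frac12$, $0<h\le a$, and $B:=\{x'\in q,\ 0<x_2<h\}$, where $q\subset\R^{d-1}$ is a cube of side $a$. There is $v_B\le0$ with $v_B=0$ on $\partial B$, $|\nabla v_B|\lesssim1$, and
\[
\int_B\Phi_\lambda(\nabla v_B)\lesssim\lambda^2h^3a^{d-3},\qquad|D^2v_B|(B)\lesssim a^{d-1}.
\]
\end{lmm}
\begin{proof}
Let $a_k:=3^{-k}a/2$ and $h_k:=2^{-k}h$, and let $n$ be the first index with $\lambda h_n\ge a_n$. Suppose that $\dist(x',\partial q)=a_{k+1}+s(a_k-a_{k+1})$, with $k<n$ and $s\in[0,1]$. Let $\chi(x',\cdot)$ be the $h_k$-periodic extension of the indicator function of
\[
\big(0,\tfrac12\lambda h_k(1+s)\big)\cup\big(\tfrac12h_k,\tfrac12h_k+\tfrac12\lambda h_k(1-s)\big),
\]
and set $v_B:=\int_0^{x_2}(\lambda-\chi)\le0$. Where $\dist(x',\partial q)<a_n$, multiply the resulting $h_n$-periodic sawtooth by $\dist(x',\partial q)/a_n$.

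In the $k$-th zone, $|\nabla_{x'}v_B|\lesssim\lambda h_k/a_k\lesssim1$. For $k<n$ the elastic energy there is $\lesssim(3/4)^k\lambda^2h^3a^{d-3}$. The same bound holds for $k=n$, because $a_n\le\lambda^2h_n^2/a_n$. The interfaces in the $k$-th zone have area $\lesssim2^ka_ka^{d-2}$. The remaining contributions to $|D^2v_B|$ come from vertical surfaces and from the last zone, and are $\lesssim ha^{d-2}\lambda h_k/a_k$. All these series are geometric.
\end{proof}

\begin{lmm}\label{lem:slabs}
Let $0<\lambda\le\frac12$ and $0<w\le\min\{1,\ell\}$. Let $\Sigma$ be a union of $N\ge b$ disjoint horizontal slabs of height $w$. There is a Lipschitz function $v$, vanishing outside $\Omega\cap\Sigma$, with
\[
\int_{\Omega\cap\Sigma}\Phi_\lambda(\nabla v)\lesssim NP\frac{\lambda^2w^3}\ell,\qquad|D^2v|(\Omega)\lesssim NP\ell .
\]
\end{lmm}
\begin{proof}
Divide the slabs into nested grids of boxes, those of level $j$ having side $\ell_j:=8^{-j}\ell$ and height $h_j:=4^{-j}w$. We only consider boxes which meet $\Omega$. Call such a box $B$ of level $j$ \emph{good} if all supporting hyperplanes of $\Omega$ which meet $\overline B$ are graphs over $x'$ of slope at most $h_j/\ell_j$, and $\Omega$ lies below all of them or above all of them. Starting from level $0$, we keep the good boxes and subdivide the others. We stop at the last level $n$ with $h_n\le\ell_n$.

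\emph{Step 1: Counting.} We claim that the number of boxes of level $j$ which occur is
\begin{equation}\label{eq:count}
\lesssim NP\,4^j\ell_j^{2-d}.
\end{equation}
This is clear for $j=0$. As every box has a bounded number of children, it suffices to count the bad boxes of level $j$.

Suppose that a supporting hyperplane of slope larger than $h_j/\ell_j$, possibly vertical, meets $\overline B$. Then in some horizontal coordinate direction all boxes at least five steps from $B$ are disjoint from $\Omega$. Thus every horizontal row contains boundedly many such boxes. The number of rows meeting $\Omega$ is bounded by \eqref{eq:count}.

For any other bad box, an upper and a lower supporting hyperplane of slope at most $h_j/\ell_j$ meet $\overline B$. The part of $\Omega$ over the base $q$ of $B$ then has height $\lesssim h_j$. So boundedly many such boxes have the same base, and by \eqref{eq:t} we have $|1-\rho|\lesssim h_j+\ell_j/r$ on $q$. The number of these bases is at most
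\[
C|\omega|(h_j+\ell_j/r)\ell_j^{1-d}\lesssim P(2^jbw+1)\ell_j^{2-d},
\]
which is again bounded by \eqref{eq:count}.

\emph{Step 2: One box.} If $B$ is good and no supporting hyperplane meets $\overline B$, set $v:=v_B$. If $\Omega$ lies below the hyperplanes, then $\Omega\cap B=B\cap\{x_2<F(x')\}$, where $F$ is concave and $|\nabla F|\le h_j/\ell_j$. On this set define
\[
v:=\max\{v_B,\ \lambda(x_2-F(x'))\}.
\]
Since $v_B\le0$, the function $v$ vanishes on $\partial(\Omega\cap B)$. Where the second function is the larger one, $\Phi_\lambda(\nabla v)\le\lambda^2h_j^2/\ell_j^2$. By concavity, $|D^2F|(q)\lesssim\ell_j^{d-2}$. We also use the inequality
\[
|D^2\varphi_+|(B)\lesssim|D^2\varphi|(B)+\|\nabla\varphi\|_\infty\cH^{d-1}(\partial B)
\]
(compare \cite{ST98}). It follows by approximation: for smooth $\varphi$ and smooth convex $g$ with $0\le g'\le1$, one has $|D^2g(\varphi)|\le|D^2\varphi|+\Delta(g(\varphi))-g'(\varphi)\Delta\varphi$, and one integrates over $B$. Hence $v$ satisfies the two estimates of Lemma \ref{lem:cell}, with $a=\ell_j$ and $h=h_j$, also when the jump of $\nabla v$ across $\partial B$ is included.

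If $\Omega$ lies above the hyperplanes, we use the symmetry $(x_2,v)\mapsto(-x_2,-v)$. In the bad boxes of level $n$ we set $v:=0$. This obeys the same estimates, because $h_n\sim\ell_n$.

By \eqref{eq:count}, level $j$ contributes at most $C2^{-j}NP\lambda^2w^3/\ell$ to the elastic energy and $C2^{-j}NP\ell$ to $|D^2v|(\Omega)$. We sum over $j$.
\end{proof}

\begin{prpstn}\label{prop:constr}
Up to a constant factor, $\inf J$ is bounded by each of the following quantities:
\begin{itemize}
\item[(a)] $\theta^2Pb\ell$;
\item[(b)] $\Lambda P\mu\theta^2+\theta^2\alpha^2L$;
\item[(c)] $\Lambda P\mu\theta^2b^2$;
\item[(d)] $Pb\,(\eps\ell/h+\theta^2h^2/\ell)$, if $0<h\le\min\{1,\ell\}$;
\item[(e)] $Pb\,(\eps\ell/h+\Lambda\mu\theta^2h\ln(3+1/\theta))$, if $0<h\le b$;
\item[(f)] $P\,(\eps\ell/h+\theta^2hw/\ell+\Lambda\mu\theta^2h\ln(3+h/w))$, if $\alpha=0$, $0<2\theta h\le w\le h\le1$ and $w\le\ell$.
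\end{itemize}
\end{prpstn}
\begin{proof}
For (a) take $v=0$. For (b) take $v=\theta z$ in $\Omega$ and $v=\theta y$ outside. For (c) take $v=\theta x_2$ in $\Omega$ and $v=\theta Y(1-\Delta/b)_+$ outside, with the pair \eqref{eq:pair1}; note that $|Y|\lesssim b$ on $\{\Delta<b\}$. For (d), cover $\Omega$ by $N\sim b/h$ slabs and apply Lemma \ref{lem:slabs} with $\lambda=\theta$ and $w=h$.

For (e) and (f), let $F$ be an $h$-periodic sawtooth which has slope $\theta-\lambda$ on one interval of length $w$ in each period, and slope $\theta$ elsewhere. Here $\lambda:=\theta h/w$, and $w:=\theta h$ in case (e). We take $v=F(x_2+s_0)$ in $\Omega$ and $v=\hat F(Y+s_0,\Delta)$ outside, again with \eqref{eq:pair1}. By Lemma \ref{lem:ext}, for a suitable $s_0$ the energy in the austenite is $\lesssim\Lambda Pb\mu\theta^2h\ln(3+h/w)$. Horizontal sections of $\Omega$ have measure $\lesssim P\ell$, so $|D^2v|(\Omega)\lesssim Pb\ell/h$. This proves (e). In case (f) we have $\lambda\le\frac12$, and we add the function of Lemma \ref{lem:slabs} in the $N\sim1/h$ slabs where the slope is $\theta-\lambda$.
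\end{proof}

In a misoriented nucleus a single variant is stretched by $\alpha\theta$ along the axis. The next construction cancels this stretch on average by long blocks of the minority variant. Each end of a block costs energy $T$.

\begin{lmm}[Blocks]\label{lem:blocks}
Let $d=2$ and $\alpha>0$. Assume that $T=\eps+A^{1/2}$, $\mu\le T\le\mu\theta^2b^2$ and $\mu T\le\theta^2/\ell^2$. Then
\[
\inf J\lesssim\big(\Lambda+\ln(3+1/\theta)\big)\,b\,\theta(\mu T)^{1/2}.
\]
\end{lmm}
\begin{proof}
Set $m:=\ell(T/\mu)^{1/2}$, $p:=m/\theta$, $R:=T/A$ and $h:=\eps/A$. The assumptions give $p\le\min\{L,1/\mu\}$, $1\le h\le R$ and $1/R\le T$. Also $R\le m$. Indeed, this is equivalent to $\mu T\le A^2\ell^2$, which follows from $\mu\le T\le\eps\ell$ for both values of $A$.

Let $q(x_1)$ be the $p$-periodic trapezoid which rises from $0$ to $1$ over a length $R$, equals $1$ over a length $m-R$, falls to $0$ over a length $R$, and then vanishes. Its mean is $\theta$. Let $U$ have mean zero and $U'=\alpha(\theta-q)$. In $\Omega$ we set $u_1:=U(x_1)+F(x_1,z)$, where $F$ and $u_2$ are chosen as follows.

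\emph{Case $\eps\le\mu$: an oblique interface.} Here $A=\eps$ and $R\le\ell$. Let $\chi$ be the indicator function of $\{z<\kappa(2q(x_1)-1)\}$, and set $F:=\int_0^z(\theta-\chi)$, $u_2:=0$. Then $\partial_2u_1=\theta-\chi$. The derivative $\partial_1u_1=\alpha(\chi-q)+\partial_1F$ vanishes off the ramps of $q$, and is $O(1/R)$ on them. Per period, the elastic energy is $\lesssim1/R\le T$ and the surface energy is $\lesssim\eps R=T$.

\emph{Case $\eps>\mu$: a graded laminate.} Here $A=\mu h$. Divide each ramp into intervals of length $\sim h$. Let $\chi(x_1)\in\{0,1\}$ equal $q$ off the ramps. In each of these intervals let $\chi$ be the indicator function of a subinterval, with the same integral as $q$. Set $F:=(\theta-q)z$, and let $u_2=u_2(x_1)$ vanish off the ramps and satisfy $u_2'=q-\chi$. Then
\[
2e_{12}(u)=\theta-\chi,\qquad e_{11}(u)=-q'z,\qquad e_{22}(u)=0 .
\]
Per period, the elastic energy is $\lesssim1/R\le T$ and the surface energy is $\lesssim\eps R/h=T$.

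\emph{The austenite.} Let $\hat F(\cdot,\cdot\,;z)$ be the extension of $F(\cdot,z)$ from Lemma \ref{lem:ext}. Outside $\Omega$ we use
\[
\big(\hat U(x_1,d_\Omega)+\hat F(x_1,d_\Omega;y),\ \ u_2(x_1)(1-d_\Omega/h)_+\big),
\]
and we average over simultaneous translations of all profiles in $x_1$. We apply Lemma \ref{lem:ext} with \eqref{eq:pair2} to $U$, for which $V\sim\alpha m$ and $w\sim m$. We also apply it to $F(\cdot,z)$, for which $V\sim1$ and $w\sim R$; here \eqref{eq:avg} holds uniformly in $|z|\le\kappa$. Since $|\partial_z\hat F|\le1$, the dependence on $y$ contributes $\mu\int|\nabla y|^2\lesssim\mu\Lambda$. The second component occurs only if $\eps>\mu$. Its gradient is bounded and supported over the ramps. For a suitable translation the energy in the austenite is therefore at most a constant times
\[
\frac Lp\Big(\mu\alpha^2m^2\ln(3+1/\theta)+\mu\ln(3+p/R)+AR\Big)+\mu\Lambda .
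\]
Now $\mu\alpha^2m^2=AR=T$, $p/R\le T/\mu$ and $\mu\le T\le LT/p$. Since $LT/p=b\theta(\mu T)^{1/2}$, the proof is complete.
\end{proof}

\begin{thrm}[Upper bound: conclusion]\label{th:upper}
The upper bounds in Theorems \ref{th:aligned} and \ref{th:plane} hold.
\end{thrm}
\begin{proof}
Letters refer to Proposition \ref{prop:constr}.

\emph{Theorem \ref{th:aligned}(i).} By (a) and (b) we may assume $\cT\le\min\{\theta^2\ell,\mu\theta^2\}$. If $\cT=\eps^{2/3}\theta^{2/3}\ell^{1/3}$, use (d) with $h:=\min\{1,(\eps\ell^2/\theta^2)^{1/3}\}$. This is at most $\ell$, since $\cT\le\theta^2\ell$.

Otherwise let $h:=(\eps\ell/(\mu\theta^2G))^{1/2}$ and $w:=\mu\ell$, so that $\cT=\eps\ell/h=\mu\theta^2hG$. Our assumption gives $h\le1$ and $\mu h\le\ell$. From $\cT\le(\eps\ell/h)^{2/3}(\theta^2h^2/\ell)^{1/3}$ we get $w\le h$. Hence $\mu\le1$ and $w\le\ell$. Moreover $(h/w)^2\le\eps/(\mu^3\theta^2\ell)$. If $w\ge2\theta h$ we use (f), and otherwise (e). In both cases the logarithm is $\lesssim G$.

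\emph{Theorem \ref{th:aligned}(ii).} By \eqref{eq:small} and Theorem \ref{th:CDMZ} we may assume $d=3$ and $\ell\ge1$. Let $v$ be the planar function of Theorem \ref{th:CDMZ}. We subtract its mean on the annulus $B_{8\ell}\setminus B_{4\ell}$ and cut it off there. By Poincar\'e's inequality this increases its energy by at most a constant factor. Define
\[
\tilde v(x):=v(\ell\rho(x'),x_2).
\]
We have $|\nabla(\ell\rho)|\le1$, and the image of $\mathrm dx'$ under $\ell\rho$ has density $2|\omega|s/\ell^2\lesssim P$ for $s\le8\ell$. So both elastic terms of $\tilde v$ are $\lesssim P\cI$. If $v$ is smooth in the rectangle, then
\[
|D^2\tilde v|(\Omega)\lesssim P\,|D^2v|\big((-\ell,\ell)\times(-1,1)\big)+|D^2(\ell\rho)|(\omega)\int_{-1}^1\sup_{|x_1|<\ell}|\partial_1v|\dd x_2 .
\]
Convexity gives $|D^2(\ell\rho)|(\omega)\lesssim\cH^1(\partial\omega)\lesssim P$. Since $\partial_1v$ is odd in $x_1$, the last integral is at most the total variation of $D^2v$ in the rectangle. The general case follows by approximation.

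\emph{Theorem \ref{th:plane}.} By (a) we may assume that the first minimum in $\cK$ is $\mu\theta^2$ or $\eps L$. We distinguish which term attains the second minimum. If it is the first term, use (b) or (d) with $h=1$, respectively. If it is the second, use (c). If it is the third, use (d) with $h=(\eps\ell^2/\theta^2)^{1/3}\le1$.

It remains to consider the case that the fourth term is strictly smaller than the others. Then $\mu T\le\theta^2/\ell^2$ and $T\le\mu\theta^2b^2$. If $T=\eps\ell$, use (e) with $h=(\eps\ell/(\mu\theta^2))^{1/2}\le b$. Here $\mu\ell<1$, since otherwise
\[
\theta(\mu T)^{1/2}\ge\theta\eps^{1/2}=(\theta^2/\ell)^{1/4}(\eps^{2/3}\theta^{2/3}\ell^{1/3})^{3/4}.
\]
If $T<\eps\ell$, then $\mu\le T$. This is clear for $\mu\le\eps$. For $\mu>\eps$ we have $\eps^{1/2}\le T<\eps\ell$, hence $T>1/\ell$ and $\mu\le1/(T\ell^2)<T$. It follows that $\mu\ell<1$ and $b>1$, so that $\alpha>0$, and Lemma \ref{lem:blocks} applies.
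\end{proof}

\subsection{Comments on the scaling law}
\emph{The role of the rim.} Take $\mu=1$, $\theta=\frac12$, $\ell$ large and $\eps\ge\ell$. By Theorem \ref{th:aligned}, an ellipsoid has energy $\sim P$, whereas a box with the same proportions has energy $\sim P\ln\ell\sim P\Lambda$. So no law in terms of the proportions alone is sharp for all convex nuclei, and the factor $\Lambda$ in the upper bound cannot be lowered. For ellipsoids, the four regimes of $\cI$ which contain a term $\mu\theta^2\ln(\cdots)$ collapse to the single regime $\mu\theta^2$.

\emph{Both block regimes occur.} Consider ellipses with $\theta=\frac12$, $L=\alpha^{-10}$ and $\alpha\to0$. Theorem \ref{th:plane} gives
\[
\inf J\sim b\,\mu^{1/2}\eps^{1/4}\ \text{ if }(\eps,\mu)=(\alpha^{9/5},\alpha^{7/5}),\qquad
\inf J\sim b\,\mu^{5/8}\eps^{1/8}\ \text{ if }(\eps,\mu)=(\alpha,\alpha^2).
\]
In each case all other constructions of this section are more expensive by a power of $\alpha$.

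\section{Lower bound}\label{sec:lower}
We work in the plane until Section \ref{sec:concl}, and fix $u$ with $J(u)<\infty$. Section \ref{sec:interval} contains an estimate on diagonal segments. Sections \ref{sec:al} and \ref{sec:tilt} treat aligned and misoriented nuclei. We start with three remarks, valid for every bounded convex $\Omega\subset\R^2$.

First, by the coarea formula there is $s\in(\frac14,\frac34)$ such that the indicator function $\chi$ of $\{\theta-2e_{12}(u)>s\}$ satisfies $|D\chi|(\Omega)\lesssim|D^2u|(\Omega)$. The elastic strain $S:=e(u)-(\theta-\chi)M$ obeys $|S|\lesssim\dist(e(u),K)$.

Second, Korn's inequality holds in $\R^2\setminus\Omega$ with an absolute constant. For $n\in\{\pm e_1,\pm e_2\}$, take the union of all open half-planes disjoint from $\Omega$ whose inner normal makes an angle at most $\pi/4$ with $n$. This is the epigraph, in direction $n$, of a $1$-Lipschitz function, so Korn's inequality holds there uniformly \cite{KO88}. The four sets cover the exterior, and neighbouring ones share a half-plane. Hence the four skew-symmetric matrices agree. After subtracting an infinitesimal rotation from $u$, we therefore have $E:=E(\R)\lesssim J(u)$, where
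\[
E(V):=\int_{\Omega\cap(V\times\R)}|S|^2+\eps|D\chi|(\Omega\cap(V\times\R))+\mu\int_{(V\times\R)\setminus\Omega}|\nabla u|^2 .
\]

Third, for an interval $I$ let $[g]_I^2:=\int_I\int_I|g(s)-g(s')|^2|s-s'|^{-2}\dd s\dd s'$. This seminorm is invariant under dilations, and $\inf_c\|g-c\|_{L^2(I)}^2\le|I|\,[g]_I^2$. Suppose that an arc of $\partial\Omega$ is a graph of slope $\lesssim1$ over an interval $I$ of a coordinate axis. By the trace theorem, the trace $g$ of $u$ on the arc satisfies
\begin{equation}\label{eq:trace}
[g]_I^2\lesssim\int_U|\nabla u|^2,
\end{equation}
where $U\subset\R^2\setminus\Omega$ is the half-strip over $I$ bounded by the arc.

\subsection{A lower bound on diagonal segments}\label{sec:interval}
In this subsection $\ell>0$ is arbitrary, and $\cT$ and $G$ are defined in terms of it.

\begin{lmm}\label{lem:1d}
Let $I$ be an interval of length $a$, and let $\chi:I\to\{0,1\}$ have $N$ jumps. Let $v\in W^{1,2}(I)$ satisfy $v'=\theta-\chi+\zeta$ and $v=f+g$. Then
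\[
\cE:=\ell\|\zeta\|_2^2+\ell^{-1}\|f\|_2^2+\mu[g]_I^2+\eps\ell N\gtrsim a\min\{\theta^2\ell,\ \mu\theta^2a,\ \theta^2a^2/\ell,\ \cT\}.
\]
\end{lmm}
\begin{proof}
Let $\psi$ be Lipschitz on $\R$ and vanish outside $I$. Extend $g$ to $\R$ with comparable seminorm. Integration by parts and Plancherel's theorem give
\begin{equation}\label{eq:dual}
\Big(\int(\theta-\chi)\psi\Big)^2\lesssim\cE\,\big(\ell^{-1}\|\psi\|_2^2+\ell\|\psi'\|_2^2+\mu^{-1}[\psi]_\R^2\big).
\end{equation}
Recall that $[\psi]_\R^2\lesssim\|\psi\|_2\|\psi'\|_2$. Set $n:=N+1$, $h:=a/n$ and $w:=\max\{\theta h,\mu\ell\}$. We first prove that
\begin{equation}\label{eq:1d}
\cE\gtrsim\theta^2a\min\{\ell,\ \mu a,\ h^2/\ell,\ \mu h\ln(3+h/w)\}.
\end{equation}

\emph{Step 1: Without the logarithm.} Divide $I$ into $2n$ equal intervals. On at least $n$ of them $\chi$ is constant. On each of these let $\psi$ be a tent of height one with the sign of $\theta-\chi$, and let $\psi=0$ elsewhere. Then $\int(\theta-\chi)\psi\ge\theta a/4$, and \eqref{eq:dual} gives $\cE\gtrsim\theta^2a\min\{\ell,h^2/\ell,\mu h\}$. This proves \eqref{eq:1d} unless $\gamma:=\ln(h/(4w))\ge16$, which we now assume.

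\emph{Step 2: The minority volume.} Let $I'$ be the middle half of $I$, and let $Z:=I'\cap\{\chi=1\}$ and $m:=|Z|$. We use \eqref{eq:dual} with the tent of height one on $I'$, and with the trapezoid on $I$ which equals one on $I'$. Either $\cE\gtrsim\theta^2a\min\{\ell,a^2/\ell,\mu a\}$, and \eqref{eq:1d} holds, or both integrals are at most $\theta a/8$ in modulus. In the latter case $\theta a/8\le m\le\theta a$.

\emph{Step 3: The logarithm.} For $x\in\R^2$ define
\[
\Psi(x):=\Big(\ln\frac{h}{4\max\{w,\dist(x,Z\times\{0\})\}}\Big)_+,\qquad\psi:=\Psi(\cdot,0).
\]
Then $\psi$ vanishes outside $I$ and equals $\gamma$ on $Z$. As $Z$ has at most $n$ components, $\int\psi\le m\gamma+a/2$. Hence
\[
\int(\chi-\theta)\psi\ge(1-\theta)m\gamma-\theta a/2\ge\theta a\gamma/32 .
\]
Further, $\|\psi\|_2^2\le a\gamma^2$ and $\|\psi'\|_2^2\le2n/w\le2n/(\mu\ell)$. The curve at distance $s$ from $Z\times\{0\}$ has length at most $2m+2\pi ns$, and $m\le nw$. Therefore
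\[
[\psi]_\R^2\lesssim\int_{\R^2}|\nabla\Psi|^2\lesssim m/w+n\gamma\lesssim n\gamma .
\]
Now \eqref{eq:dual} gives $\cE\gtrsim\theta^2a\min\{\ell,\mu h\gamma\}$, and \eqref{eq:1d} is proved.

\emph{Step 4: Optimization.} If $N=0$, then $h=a$ and we are done. Otherwise also $\cE\gtrsim a\eps\ell/h$. We have $\eps\ell/h+\theta^2h^2/\ell\gtrsim\cT$. Let $h_0:=(\eps\ell/(\mu\theta^2G))^{1/2}$. If $h\le h_0$, then $\eps\ell/h\ge\cT$. If $h\ge h_0$, then $(h/w)^2\ge(e^G-3)/G$. Hence $\ln(3+h/w)\gtrsim G$, and $\mu\theta^2h\ln(3+h/w)\gtrsim\cT$.
\end{proof}

For $\sigma\in\{\pm1\}$, the function $v(s):=(u_1+\sigma u_2)(p+\sigma s,s)$ satisfies, inside $\Omega$ and for almost every $p$,
\begin{equation}\label{eq:diag}
v'=2e_{12}(u)+\sigma(e_{11}(u)+e_{22}(u))=\theta-\chi+\zeta,\qquad|\zeta|\lesssim|S| .
\end{equation}
Let $X(s)$ be the abscissa of the left end of the horizontal chord of $\Omega$ at height $s$. The function $X$ is convex. We call an interval \emph{regular} if on it either $|X'|\lesssim1$, or $X'$ has constant sign and $|X'|\sim k$ for some $k\ge1$.

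\begin{lmm}\label{lem:transport}
Let $\Omega\subset\R^2$ be bounded and convex, with horizontal and vertical chords of length $\lesssim\ell$. Suppose that the segments $\{(p+\sigma s,s):s\in I\}$ lie in $\Omega$ for all $p$ in a set of measure $\sim\ell$, and that the upper boundary of $\Omega$ has slope $\lesssim1$ above them. If $I_i\subset I$ are disjoint regular intervals, then
\[
E\gtrsim\sum_i|I_i|\min\{\theta^2\ell,\ \mu\theta^2|I_i|,\ \theta^2|I_i|^2/\ell,\ \cT\}.
\]
If all $I_i$ are of the second kind, then $E$ may be replaced by $E(V)$, for any interval $V$ such that $V\times\R$ contains the segments and the points $(X(s),s)$, $s\in I$.
\end{lmm}
\begin{proof}
By Fubini's theorem and slicing in $BV$, we can choose $p$ such that \eqref{eq:diag} holds and $\ell\|\zeta\|_2^2+\eps\ell N\lesssim E$, where $N$ counts the jumps of $\chi$ on the segment. Let $g_1(s):=u_1(X(s),s)$. Let $g_2(s)$ be the value of $u_2$ at the boundary point vertically above $(p+\sigma s,s)$. We integrate $\partial_1u_1=S_{11}$ horizontally and $\partial_2u_2=S_{22}$ vertically. This shows that $f:=v-g_1-\sigma g_2$ satisfies $\|f\|_2^2\lesssim\ell E$.

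By \eqref{eq:trace}, $\mu[g_2]_I^2\lesssim E$. On an interval of the first kind, \eqref{eq:trace} applies directly to $g_1$. On an interval of the second kind, the arc is a graph of bounded slope over the $x_1$-axis, and $s\mapsto X(s)$ is uniformly bi-Lipschitz up to a dilation. So \eqref{eq:trace} applies again, with a vertical half-strip. The half-strips have bounded overlap, whence $\mu\sum_i[g_1]_{I_i}^2\lesssim E$. We apply Lemma \ref{lem:1d} on each $I_i$ and add. Under the last assumption only the energy in $V\times\R$ has been used.
\end{proof}

We return to the setting \eqref{eq:Q}. By convexity,
\begin{equation}\label{eq:flat}
|f_\pm'|\le2\kappa/L\qquad\text{on }(-L/2,L/2).
\end{equation}
Assume that $L\ge C_1$, and let $\Gamma_p$ be the chord of $\Omega$ through $(p,\alpha p)$ in direction $(-1,1)$. We only use chords which lie over $(-L/2,L/2)$. Their height $H(p)$ lies in $[1,2\kappa]$. The abscissae of their ends are uniformly bi-Lipschitz functions of $p$, and differ from $p$ by at most $\kappa$. Let $B(p):=\int_{\Gamma_p}\chi\dd x_2$, and let $j(p)$ be the increment of $u_1-u_2$ from the lower to the upper end of $\Gamma_p$. By \eqref{eq:diag},
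\begin{equation}\label{eq:chord}
j=\theta H-B+\bar\zeta,\qquad|\bar\zeta(p)|^2\lesssim\int_{\Gamma_p}|S|^2 .
\end{equation}

\begin{lmm}\label{lem:shear}
If $L\ge C_1$, then $E\gtrsim\min\{\theta^2L,\mu\theta^2,\eps L\}$.
\end{lmm}
\begin{proof}
Consider $|p|<L/4$. If $\chi$ jumps on half of these chords, then $E\gtrsim\eps L$. Otherwise $|\theta H-B|\ge\theta$ on half of them, so that $\theta^2L\lesssim E+\int|j|^2\dd p$. The two parts of $\{|x_1|<L/2,\ |x_2|<8\kappa L\}\setminus\Omega$ are uniformly Lipschitz domains of size $L$. Each of them meets the annulus $B_{16\kappa L}\setminus B_{4\kappa L}\subset\R^2\setminus\Omega$ in a set of area $\sim L^2$. The trace theorem and Poincar\'e's inequality on these three sets give $\int|j|^2\dd p\lesssim LE/\mu$.
\end{proof}

\subsection{A lower bound for aligned nuclei}\label{sec:al}

\begin{prpstn}\label{prop:al}
If $d=2$ and $\alpha=0$, then $E\gtrsim\Lambda^{-1}\cI_0$.
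\end{prpstn}
\begin{proof}
Here $\ell=L$. We use Lemma \ref{lem:transport} with $I=(-\frac14,\frac14)$ and $|p|<L/4$. By convexity, $|X'|\lesssim L$ on $I$. Let $\eta:=e^{-C\Lambda}$ with $C$ large. We claim that half of $I$ is covered by $\lesssim\Lambda$ disjoint regular intervals.

If $\eta L<1$, it suffices to divide $I$ according to the sign and the dyadic size of $X'$, with $\{|X'|\le1\}$ as one piece. If $\eta L\ge1$, we divide $I\setminus Z$ in the same way, where $Z:=\{s\in I:|X'(s)|\le\eta L\}$, and we have to show that $|Z|\le\frac14$. Fix $s_1\in Z$. By convexity, $\inf X\ge X(s_1)-2\kappa\eta L$. On the interval $Z$ we have $X\le X(s_1)+\eta L$. So $\Omega$ contains the vertical segment $\{X(s_1)+2\eta L\}\times Z$, which lies within distance $(2\kappa+2)\eta L$ of the left end of $\omega$. Since $t$ is nondecreasing, \eqref{eq:t} and \eqref{eq:Lambda} give
\[
|Z|\le t((2\kappa+2)\eta)\lesssim t(\eta)\le\frac\Lambda{\ln(1/\eta)}=\frac1C .
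\]
This proves the claim.

We discard the intervals shorter than $c/\Lambda$. For small $c$ the others still cover a quarter of $I$, and Lemma \ref{lem:transport} yields
\[
E\gtrsim\min\{\theta^2L,\ \Lambda^{-1}\mu\theta^2,\ \Lambda^{-2}\theta^2/L,\ \cT\}.
\]
If $L\le C_1$, we conclude by \eqref{eq:small}. Otherwise, by Lemma \ref{lem:shear}, we may assume that $E\gtrsim\eps L$. The assertion then follows from $\eps L+\Lambda^{-2}\theta^2/L\gtrsim\Lambda^{-2/3}\cT$.
\end{proof}

\subsection{A lower bound for misoriented nuclei}\label{sec:tilt}

\begin{prpstn}\label{prop:tilt}
If $d=2$ and $\alpha L\ge C_1$, then $E\gtrsim\cK$.
\end{prpstn}
\begin{proof}
By Lemma \ref{lem:shear} it suffices to show that $\bar E:=E/L$ satisfies
\begin{equation}\label{eq:goal}
\bar E\gtrsim\min\{\theta^2\alpha^2,\ \mu\theta^2\alpha^2L,\ (\eps\theta\alpha)^{2/3},\ \theta\alpha(\mu T)^{1/2}\}.
\end{equation}
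By \eqref{eq:flat}, the upper boundary has slope in $[\alpha/2,2\alpha]$ over $(-L/2,L/2)$.

\emph{Step 1: Fine twins.} The interval $(-L/2,L/2)$ contains $\sim b$ disjoint windows of length $C\ell$. In each of them, after a translation along $(1,\alpha)$, we apply the local form of Lemma \ref{lem:transport} with $\sigma=-1$, $|p|<\ell/4$ and the single interval $I=(-\frac14,\frac14)$, on which $X'\sim\ell$. Adding up, we obtain
\[
\bar E\gtrsim\alpha\min\{\mu\theta^2,\ \theta^2\alpha,\ \cT\}.
\]
Since $T\le\eps\ell$, this proves \eqref{eq:goal} unless
\begin{equation}\label{eq:rest}
\bar E\gtrsim\mu\theta^2\alpha\qquad\text{and}\qquad\mu\le\alpha,
\end{equation}
which we assume from now on.

\emph{Step 2: Choice of a window.} Let $c_0>0$ be a small constant, fixed at the end, and let $k$ be large compared with $1/c_0$. No implicit constant in Steps 3--5 depends on $c_0$ or $k$. Set
\[
s:=\frac{k\bar E}{\mu\theta^2\alpha^2},\qquad m:=\theta s .
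\]
By \eqref{eq:rest}, $s/\ell$ is as large as we wish. If $s\ge L/8$ or $\bar E\ge c_0\theta^2\alpha^2$, then \eqref{eq:goal} holds, so we assume the contrary. Choose an interval $V_4\subset(-L/2,L/2)$ of length $8s$ with $F:=E(V_4)\lesssim s\bar E=\mu\alpha^2m^2/k$. Let $V_i$ be the concentric interval of length $2is$. If $F\ge c_0T$, then $s\bar E\gtrsim c_0T$, which again gives \eqref{eq:goal}. It remains to derive a contradiction from
\begin{equation}\label{eq:contra}
F\le c_0\min\{T,\ \mu\alpha^2m^2\},\qquad F\lesssim c_0\theta^2\alpha^2s .
\end{equation}

We use the coordinates $(x_1,z)$ and the axial displacement $a:=u_1+\alpha u_2$. In these coordinates
\begin{equation}\label{eq:beam}
\partial_{x_1}a=\alpha(\theta-\chi)+\zeta_1,\qquad\partial_za+\partial_{x_1}u_2=\theta-\chi+\zeta_2,\qquad\partial_zu_2=S_{22},
\end{equation}
with $|\zeta_i|\lesssim|S|$. Fix a smooth $\eta\ge0$ with support in $(-\frac12,\frac12)$ and integral one. For $g=g(x_1,z)$ write $\bar g:=\int\eta(z)g\dd z$. Let $N:=F/\eps\le c_0\ell$. Let $Y$ be the set of $x_1\in V_4$ for which $\chi$ is not constant on the vertical chord. Then $|Y|\le N$ and $|D\bar\chi|(V_4)\lesssim N$.

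\emph{Step 3: Both variants are present.} Let $x_1\in V_1$ and $|z|<\frac12$. We compare $u_1$ with its value at the left end of the horizontal chord, and $u_2$ with its value at the top of the vertical chord. Both points lie on the upper boundary over $V_2$, and depend on $x_1$ in a uniformly bi-Lipschitz way. The squared $L^2(V_1)$ norms of the differences are $\lesssim\ell^2F$. With \eqref{eq:trace} we get
\[
\inf_c\|\bar a-c\|_{L^2(V_1)}^2\lesssim sF/\mu+\ell^2F .
\]
Let $\psi$ be the tent of height one on $V_1$. The first equation in \eqref{eq:beam} gives
\[
\alpha^2\Big(\int\psi\,(\theta-\bar\chi)\Big)^2\lesssim F/\mu+sF\lesssim c_0\alpha^2m^2 .
\]
Since $\int\psi=s$ and $\theta\le\frac12$, we conclude that
\begin{equation}\label{eq:both}
\int_{V_1}\bar\chi\ge\frac m2,\qquad\int_{V_1}(1-\bar\chi)\ge\frac s4 .
\end{equation}

\emph{Step 4: There are no long blocks.} With $A$ as in \eqref{eq:A}, we claim that
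\begin{equation}\label{eq:claim}
\int_{V_3}\bar\chi\lesssim F/A .
\end{equation}
Let $c_1$ be a small constant. If $N\le c_1$, then $\bar\chi$ cannot take both values $0$ and $1$ on $V_4$. By \eqref{eq:both} it vanishes off $Y$, and \eqref{eq:claim} follows from $|Y|\le N\le F/A$.

Assume now that $N>c_1$, so that $\eps<F/c_1$. From $F\le c_0(\eps+A^{1/2})$ we infer
\[
F\le2c_0A^{1/2},\qquad\eps\le A^{1/2}\le\eps^{1/2},\qquad A\le1 .
\]
We may assume that $F/A\le c_2s$ for a small constant $c_2$, since otherwise \eqref{eq:claim} is trivial. Then $h:=\eps/A$ satisfies $1\le h\le s$, $\mu h\ge A$ and $hN=F/A$.

Consider the rotation $\varphi:=\int\eta\,\partial_za\dd z=-\int\eta'a\dd z$ of the cross-section. By \eqref{eq:beam},
\[
\bar\chi=\theta-\varphi-\bar u_2'+\bar\zeta_2,\qquad\varphi'=\alpha\int\eta'\chi\dd z-\int\eta'\zeta_1\dd z .
\]
The integral $\int\eta'\chi\dd z$ is bounded and vanishes off $Y$. So the oscillation of $\varphi$ on any subinterval of $V_4$ of length $R$ is $\lesssim\alpha N+(RF)^{1/2}$. Since $\alpha N\le c_0$, it is at most $\frac14$ for $R:=c_3/F$, with $c_3$ a small constant.

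Let the subscript $h$ denote mollification at scale $h$. The function $\bar u_2$ differs from the trace of $u_2$ on the upper boundary by a function with squared $L^2(V_4)$ norm $\lesssim F$. With \eqref{eq:trace} we obtain
\[
\|(\bar u_2)_h'\|_{L^2(V_3)}^2+\|(\bar\zeta_2)_h\|_{L^2(V_3)}^2\lesssim\frac F{\mu h}+F\lesssim\frac FA,\qquad
\|\bar\chi-\bar\chi_h\|_{L^1(V_3)}\lesssim hN=\frac FA .
\]
Hence there is a set $Y'\subset V_3$ with $|Y'|\lesssim F/A$, outside which $\bar\chi\in\{0,1\}$ and $|\bar\chi-(\theta-\varphi_h)|<\frac14$.

Suppose that the continuous function $\theta-\varphi_h$ takes the value $\frac12$ in $V_3$. Then $Y'$ contains an interval of length $\min\{c_3/F,s\}$. This is impossible, because $F/A\le\min\{4c_0^2/F,c_2s\}$. Thus $\theta-\varphi_h-\frac12$ has constant sign, and $\bar\chi$ is constant on $V_3\setminus Y'$. By \eqref{eq:both} this constant is zero, and \eqref{eq:claim} follows.

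\emph{Step 5: Conclusion.} If $\mu\le\eps$, then $A=(\eps\mu)^{1/2}$, and \eqref{eq:both}, \eqref{eq:claim} and \eqref{eq:contra} give
\[
m\lesssim F/A\le c_0(\eps\ell)^{1/2}(\mu\alpha^2m^2)^{1/2}/A\le c_0m,
\]
a contradiction for small $c_0$.

If $\mu>\eps$, then $A=\eps$, and we use the chords $\Gamma_p$ with $p\in V_2$. Those on which $\chi$ jumps correspond to a set of $p$ of measure $\lesssim N$. Those on which $\chi\equiv1$ correspond to a set of measure $\lesssim\int_{V_3}\bar\chi\lesssim N$. Hence $|V_2\cap\{B>0\}|\lesssim c_0\ell$.

Divide $V_2$ into intervals $V$ of length between $\ell$ and $2\ell$, and let $V'$ be the $\kappa$-neighbourhood of $V$. The function $B$ vanishes on half of $V$. By \eqref{eq:chord}, \eqref{eq:trace} and $\mu\le1$,
\[
\|B\|_{L^2(V)}^2\lesssim\inf_c\|B-c\|_{L^2(V)}^2\lesssim\theta^2\ell+\ell E(V')/\mu .
\]
We sum over $V$, and use \eqref{eq:both}, H\"older's inequality and \eqref{eq:contra}:
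\[
m\lesssim\int_{V_2}B\lesssim(c_0\ell)^{1/2}\big(\theta^2s+\ell F/\mu\big)^{1/2}\lesssim c_0^{1/2}m .
\]
This is again a contradiction for small $c_0$.
\end{proof}

\subsection{Conclusion of the lower bound}\label{sec:concl}

\begin{thrm}[Lower bound]\label{th:lower}
The lower bounds in Theorems \ref{th:aligned} and \ref{th:plane} hold.
\end{thrm}
\begin{proof}
For $d=2$ the assertions follow from Propositions \ref{prop:al} and \ref{prop:tilt} and from Theorem \ref{th:CDMZ}, because $\cK\le2\cI_0$ if $\alpha=0$.

Let $d=3$. Choose vectors $\tau\perp e_2$ and $\tau'\perp e_1$ and a family of base points $x^a$ as follows:
\[
\begin{array}{lllll}
W\ge L:&\tau=e_1,&\tau'=e_2,&x^a=ae_3,&|a|<W;\\
1\le W<L:&\tau=\frac12e_1+e_3,&\tau'=e_2,&x^a=ae_1,&|a|<L/2;\\
W<1:&\tau=e_1+e_3,&\tau'=e_2-e_3,&x^a=ae_1,&|a|<L/2.
\end{array}
\]
In each case $a$ ranges over an interval of length $\sim P$. For $y\in\R^2$ set
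\[
u^a(y):=\frac1{\tau_1\tau_2'}\,(u\cdot\tau,\ u\cdot\tau')(x^a+y_1\tau+y_2\tau'),\qquad
\Omega^a:=\{y:x^a+y_1\tau+y_2\tau'\in\Omega\}.
\]
We have $\tau\cdot M\tau=\tau'\cdot M\tau'=0$ and $\tau\cdot M\tau'=\tau_1\tau_2'/2$. So $e(u^a)$ is a bounded linear function of $e(u)$, and this linear map sends the two wells to the planar wells. Let $J^a$ be the planar energy \eqref{eq:J} with nucleus $\Omega^a$. Fubini's theorem and slicing in $BV$ give
\[
J(u)\gtrsim\int J^a(u^a)\dd a .
\]

In the first two cases $\Omega^a$ is aligned, with $\ell$ in place of $L$ and the same $\kappa$. The ends of its projection correspond to points of $\partial\omega$. Since $\rho$ is $\frac1\ell$-Lipschitz, its thickness function is at most $t(C\sigma)\lesssim t(\sigma)$, and its bluntness is $\lesssim\Lambda$. Proposition \ref{prop:al} gives $J^a(u^a)\gtrsim\Lambda^{-1}\cI_0$. If $\Omega$ is a prism, then $\Omega^a$ is a rectangle of height $2$ and of length between $2\ell$ and $2\kappa\ell$, and Theorem \ref{th:CDMZ} gives $J^a(u^a)\gtrsim\cI$.

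In the third case $\ell=W$, and
\[
\{|y_1|<\tfrac12,\ |y_2|<\tfrac12,\ |y_1-y_2|<W\}\subset\Omega^a\subset\{|y_1-y_2|<\kappa W\}.
\]
The horizontal and vertical chords of $\Omega^a$ have length at most $2\kappa W$. By convexity, its left and upper boundaries have slope $\lesssim1$ over $(-\frac14,\frac14)$. We apply Lemma \ref{lem:transport} with $\sigma=1$, $|p|<W/8$ and the single interval $I=(-\frac18,\frac18)$. Together with \eqref{eq:small} it gives
\[
J^a(u^a)\gtrsim\min\{\theta^2\ell,\mu\theta^2,\cT\}\sim\cI_0\sim\cI .
\]
Integration over $a$ concludes the proof.
\end{proof}

\end{document}
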